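# Chained-Equations Imputation with Correct Models Can Return Any Causal Effect

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multiple imputation by chained equations is the usual way to estimate causal effects when the exposure and confounders are incomplete. It is widely held to be consistent if data are missing at random (MAR) and the imputation models are correctly specified and compatible. For logistic imputation models, we determine exactly which missingness patterns admit such a guarantee: the monotone patterns and no others. For every non-monotone family of patterns the algorithm is universal, in that its large-sample recursion can approximate any bounded smooth dynamical system having the truth as a fixed point. In particular, for any prescribed risk ratio there is a population with no causal effect in which the algorithm settles arbitrarily near that ratio. It does so from every starting point, including the true complete data. Two incomplete binary variables, main-effects models and an arbitrarily small share of incomplete records suffice. When data are missing completely at random, we show that the truth is always locally stable if and only if any two non-nested patterns each omit a single variable.

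*Keywords:* causal inference; compatibility; fully conditional specification; missing at random; multiple imputation; non-monotone missingness.

## 1. Introduction

Observational studies of causal effects rarely record the exposure and all confounders on everyone. Analysts commonly fill the gaps by chained equations, also called fully conditional specification (Raghunathan et al., 2001; van Buuren et al., 2006), and then apply a complete-data estimator. Wen and McGee (2025), for example, develop targeted maximum likelihood estimators (TMLE) for data missing not at random. Under MAR they turn to multiple imputation followed by TMLE. They support this with simulations in which the exposure and confounders go missing together, and use it on survey data in which variables go missing separately. Their MAR analysis, like many others, relies on the algorithm being valid when its assumptions hold.

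The available theory is partial (Murray, 2018). Monotone patterns have long been understood (Rubin, 1987). With compatible models and further conditions on the marginal distributions, chained equations agree with a Bayesian joint model (Hughes et al., 2014; Liu et al., 2014). Those conditions generally fail for logistic regressions, where the known cost is a loss of efficiency (Seaman and Hughes, 2018). Zhu and Raghunathan (2015) give sufficient conditions for convergence when each record lacks at most one variable. Liu et al. (2014) state that correctly specified, semi-compatible models give consistent estimates, subject to technical conditions, and this has become the working justification for the method (Bartlett et al., 2015). The cautionary examples of Li et al. (2012) concern incompatible models. More recent work studies unrestricted conditional distributions (Näf et al., 2024; Yu et al., 2025) or nonparametric joint likelihoods (Zou et al., 2026).

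We ask for which missingness patterns correct specification is enough, and what can happen otherwise. Table 1 gives the answer. Outside the monotone case, correct specification forces the truth to be a fixed point and does essentially nothing else. The algorithm can converge to any effect, cycle with any period, or move chaotically. All models in our examples are compatible, so any technical condition that yields consistency must exclude these examples.

**Table 1.** Behaviour of chained logistic regressions when every model is correct.

| Family of patterns | Missing at random | Missing completely at random |
|---|---|---|
| Monotone | Always consistent | Always consistent |
| Non-monotone, but any two non-nested patterns each omit one variable | Can return any effect | Always locally stable |
| Any other | Can return any effect | Can be unstable with arbitrarily little missingness |

The proofs use three ideas from elsewhere. Extrapolation can make repeatedly refitted regressions diverge in reinforcement learning (Baird, 1995; Tsitsiklis and Van Roy, 1997). Sums of sigmoids approximate smooth functions (Hornik, 1991). Noise drives an iteration away from an unstable point (Pemantle, 1990). Our central observation is that a sweep of chained equations can be made to evaluate an arbitrary neural network.

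## 2. Setup: Causal estimand, assumptions and algorithm

We have $n$ independent and identically distributed records. Each contains binary variables $X=(X_1,\dots,X_K)$ that may be missing and a fully observed, finite-valued vector $Z$. Let $M\subseteq\{1,\dots,K\}$ index the missing variables, and let $\mathcal M$ be a family of patterns containing $\emptyset$ and every possible value of $M$. The family is *monotone* if its members are nested. Write $\sigma(t)=1/(1+e^{-t})$, and let $|\cdot|$ be the maximum norm.

In the causal examples, $X$ contains an exposure $A$ and a confounder $L$. The vector $Z$ contains a binary outcome $Y$, a categorical confounder $S$ and auxiliary variables $W$. Under consistency, positivity and exchangeability given $(L,S)$, the mean counterfactual outcome and the log risk ratio are

$$\psi_a=\sum_{l,s}P(Y=1\mid a,l,s)\,P(l,s),\qquad \Psi=\log(\psi_1/\psi_0).$$

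Let $\hat\Psi_t$ be this functional of the empirical distribution of the data completed after $t$ sweeps. TMLE with saturated working models gives the same estimate.

**Assumption 1** (MAR). $P(M=m\mid X,Z)$ does not depend on $X_j$ for $j\in m$.

**Assumption 2** (Positivity). $P(X=x,M=\emptyset\mid Z=z)>0$ for all $x$ and all $z$ in the support of $Z$.

**Assumption 3** (Correct specification). For each $j$, $P(X_j=1\mid X_{-j},Z)=\sigma(G_j^\top\beta_j^0)$. The regressors $G_j=G_j(X_{-j},Z)$ are linearly independent on the support.

**Algorithm 1** (Chained equations). Start from any imputations. In each *sweep*, visit the variables in a fixed order and do the following for each $j$.

1. Among records with $X_j$ observed, fit the logistic regression of $X_j$ on $G_j$ by maximum likelihood, using the current imputations.
2. Draw $\beta_j$ from the normal distribution centred at the estimate, with covariance the inverse observed information.
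3. Redraw each missing $X_j$ independently from $\mathrm{Bernoulli}\{\sigma(G_j^\top\beta_j)\}$.

The *state* $\xi$ lists the frequencies of the imputed values within each observed-data cell. It lies in a product of simplices $\Xi$. Replacing all sample quantities by their population values gives the *large-sample recursion* $\mathcal T:\Xi\to\Xi$ for one sweep. The true conditional distributions $\xi^0$ form a fixed point of $\mathcal T$ (Lemma A.1).

Section 3 treats MAR and Section 4 treats missingness completely at random (MCAR). Section 5 gives an example that can be checked by hand, and Section 6 discusses the results. Proofs are in the appendices.

## 3. Data that are missing at random

### 3.1 Monotone patterns

The following is essentially known and supplies one half of the classification.

**Proposition 1.** Suppose Assumptions 1–3 hold and $\mathcal M$ is monotone. For any initial imputations and any $t_n\to\infty$, the empirical distribution of the data completed after $t_n$ sweeps converges in probability to the law of $(X,Z)$.

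### 3.2 Non-monotone patterns

Let $X=(A,L)$, with no record lacking both. Each variable is imputed by logistic regression on the main effects of all the others. Write $b$ for the error in the coefficients of the exposure model. Starting from $b$, impute $A$, refit the model for $L$, impute $L$ and refit the model for $A$, all at the population level. Call the resulting error $\Phi(b)$. This is the large-sample recursion written in terms of coefficients, and $\Phi(0)=0$.

**Theorem 1** (Universality). Let $\theta>0$, and let $F:\mathbb R^k\to\mathbb R^k$ be bounded and continuously differentiable, with $F(0)=0$. There is $\rho>\sup|F|+1$ such that, for every $\zeta>0$, some law of $(A,L,S,W,Y,M)$ has the following properties.

1. Assumptions 1–3 hold. Missingness depends only on $(S,Y)$, and $P(M\ne\emptyset)\le\zeta$. The conditional log odds ratio between $A$ and $L$ is $\theta$. The outcome is independent of $(A,L,S)$, so $\Psi=0$.
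2. There are linear coordinates $b=(u,r)$, with $u\in\mathbb R^k$, in which $|\Phi(b)|\le\rho-1$ for every $b$. On the box $\{|b|\le\rho\}$, $\Phi$ and its derivative are within $\zeta$ of the map $(u,r)\mapsto(F(u),0)$ and its derivative.
3. If $A$ is imputed with an error $b$ in this box, the log risk ratio of the completed population is within $\zeta$ of $u_1$, however $L$ is imputed.

The mechanism is as follows. Suppose that in some stratum $L$ is imputed with an error $v$ on the logit scale. To match the observed exposures there, the fitted exposure model acquires an error $-f(v)$, where $f$ is a sigmoid. That model is then used in other strata, where $A$ is missing, and this forms linear combinations of the errors. Sigmoids followed by linear combinations make up one layer of a neural network, whose weights are determined by the covariate values of the strata.

The next result concerns the random algorithm itself.

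**Theorem 2** (Any effect, from any start). For every $\lambda\in\mathbb R$, $\theta>0$ and $\zeta>0$ there is a law with property 1 of Theorem 1 such that

$$P\big(|\hat\Psi_{t_n}-\lambda|\le\zeta\big)\to1$$

for all initial imputations and every sequence $t_n$ with $t_n/\log n\to\infty$.

The initial imputations may be the true missing values. There is no upper limit on $t_n$, so the result also holds for the stationary distribution of the chain. It holds simultaneously for any fixed number of chains, and hence for the estimate pooled by Rubin's rules.

**Corollary 1** (Cycles and chaos). Among the laws of Theorem 1:

(a) for any distinct nonzero $\lambda_1,\dots,\lambda_P$, there is one for which $\Phi$ has an attracting cycle whose log risk ratios are arbitrarily close to $\lambda_1,\dots,\lambda_P$;

(b) there is one for which every infinite sequence of signs is realised by the log risk ratios along some orbit of $\Phi$, all of magnitude at least $1/2$.

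**Remark 1.** The two imputation models are the conditionals of a single, correctly specified log-linear model, so they are compatible in the sense of Liu et al. (2014). Given the data, the chain has finitely many states and positive transition probabilities, so it is ergodic. Moreover, both models are estimated consistently from the complete cases alone. The bias is created by iterating.

### 3.3 Classification of patterns

**Theorem 3.** The conclusion of Proposition 1 holds for every law satisfying Assumptions 1–3 with patterns in $\mathcal M$ if and only if $\mathcal M$ is monotone. If $\mathcal M$ is not monotone, Theorems 1 and 2 hold with patterns in $\mathcal M$, for a suitable choice of $A$ and $L$ among the $X_j$.

## 4. Data that are missing completely at random

Now suppose that $M$ is independent of $(X,Z)$. Call the truth *stable* if the derivative of $\mathcal T$ at $\xi^0$ has spectral radius below one, and *unstable* if the spectral radius exceeds one. In the stable case, nearby orbits converge geometrically to $\xi^0$. In the unstable case, there are orbits that start arbitrarily near $\xi^0$ and leave a fixed neighbourhood of it.

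**Theorem 4.**

(a) Suppose that any two non-nested members of $\mathcal M$ are both singletons. Then the truth is stable for every MCAR law satisfying Assumptions 2 and 3.

(b) Otherwise, for every $\eta>0$ there is an MCAR law with patterns in $\mathcal M$ and $P(M\ne\emptyset)\le\eta$ that satisfies Assumptions 2 and 3, has compatible models, and makes the truth unstable.

Part (a) is in the spirit of Zhu and Raghunathan (2015). Part (b) shows that their restriction on patterns cannot be removed. It already applies when some records lack the exposure and others lack two confounders.

## 5. Numerical illustration

Instability needs no auxiliary variables. Let $S\in\{-2,-1,1,2\}$ enter both regressions as a single numerical term, let $Y$ be independent of $(A,L)$ given $S$, and let

$$P(a,l\mid s)\propto 16^{\,al+(1/2-s)a+(1/2+s)l}.$$

Non-cases ($Y=0$) have $S=1$ and are complete. Cases have total probability $\varepsilon$, spread evenly over $S$. Apart from a complete fraction $\varepsilon$, they lack $L$ if $S<0$ and lack $A$ if $S>0$. Assumptions 1–3 hold with main-effects models.

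Let $\varepsilon\to0$. As in Appendix B, the non-cases fix all coefficients except an error among cases that is affine in $s$. The exposure model interpolates this error at $s=-1,-2$, and the confounder model does so at $s=1,2$. By (D.1) below, the sigmoids have slope $4/5-1/5=3/5$ when $|s|=1$ and $1/5-1/65=12/65$ when $|s|=2$.

An affine function with values $(p,q)$ at $(1,2)$ has values $(3p-2q,\,4p-3q)$ at $(-1,-2)$. By symmetry, each half of a sweep therefore has derivative

$$-\begin{pmatrix}9/5&-6/5\\48/65&-36/65\end{pmatrix}.$$

Its leading eigenvalue is about $-1.33$. For small $\varepsilon$, each sweep multiplies a small error in the leading direction by about $1.77$.

## 6. Discussion

The MAR simulation of Wen and McGee (2025) has one missingness indicator, so its pattern is monotone, the case covered by Proposition 1. Their survey data are non-monotone, since 24% of records are incomplete while no single variable is missing in more than 11%. For such patterns, no guarantee for chained equations follows from MAR, positivity, correct specification and compatibility.

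Our results do not say that failure is common. The laws in Theorem 1 have rare strata in which one variable is almost always missing, and they force the imputation models to extrapolate. Such structure arises when sites or subgroups collect different variables, and it is where we would advise the most caution. When missingness depends only on $Z$, the feedback can be removed by fitting each model once on the complete cases and then iterating only the imputation step.

Theorem 4 concerns the large-sample recursion near the truth. We have not proved a global analogue of Theorem 2 under MCAR. We have also not treated predictive mean matching or tree-based imputation.

## Appendix A. Preliminaries and proof of Proposition 1

For $C_0>0$, let $E_n$ be the event that every observed-data cell frequency is within $C_0/\sqrt n$ of its probability. By Chebyshev's inequality, $\inf_nP(E_n)\to1$ as $C_0\to\infty$. It therefore suffices to prove limit statements conditionally on observed data in $E_n$. Constants $c,C>0$ may depend on the law and on $C_0$.

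**Lemma A.1.** Suppose Assumptions 1–3 hold.

(a) Each population fit is a smooth function of $\xi$ and equals $\beta_j^0$ at $\xi^0$. Also $\mathcal T(\xi^0)=\xi^0$.

(b) On $E_n$, for large $n$ and in every state, the estimate is within $C/\sqrt n$ of the population fit at the current $\xi$. The covariance of the coefficient draw has eigenvalues in $[c/n,C/n]$. Conditionally on the past, any fixed number of steps differ from their population version by an error of size $N$ with $P(N>x)\le Ce^{-cnx^2}$.

*Proof.* The complete cases give positive weight to every cell. The log-likelihood is therefore strictly concave and coercive, uniformly over $\Xi$ and over observed frequencies near their probabilities. By the implicit function theorem, its maximiser is smooth in $\xi$ and in those frequencies. By compactness it is Lipschitz, and the information per record is bounded above and below. Each observed-data cell contains at least $cn$ records, so Hoeffding's inequality controls the imputation step. Imputation probabilities are Lipschitz in the coefficients. This gives (b).

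Under MAR, $P(j\notin M\mid X,Z)=1-\sum_{m\ni j}P(M=m\mid X,Z)$ does not involve $X_j$, as noted by Näf et al. (2024). So the fit at $\xi^0$ is $\beta_j^0$. Redrawing $X_j$ from its true conditional distribution preserves the true law in each pattern containing $j$. This gives (a). ∎

*Proof of Proposition 1.* Write the patterns as $\emptyset=m_0\subset m_1\subset\cdots$. We show by induction on $i$ that, under $\mathcal T$, the imputations in pattern $m_i$ converge to the truth uniformly over starting states. There is nothing to prove for $m_0$.

Variables in $m_i$ are observed only in $m_0,\dots,m_{i-1}$, so their fits converge uniformly to the true coefficients. Records in pattern $m_i$ thus evolve by kernels converging to the true Gibbs kernel. That kernel is strictly positive, and by MAR its stationary law is the $m_i$ component of $\xi^0$. This completes the induction.

Hence $\sup_\xi|\mathcal T^T(\xi)-\xi^0|\to0$ as $T\to\infty$. Apply Lemma A.1(b) to the last $T$ sweeps, let $n\to\infty$, and then let $T\to\infty$. ∎

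## Appendix B. Proof of Theorem 1

Each approximation below can be made as accurate as we wish. We take them accurate enough that the total error is below $\zeta$.

**Step 1: the network.** Put

$$\chi(t)=\log\frac{1+e^{\theta+t}}{1+e^{t}},\qquad \chi_g(v)=\chi(g+v)-\chi(g).$$

The function $\chi$ is smooth and increases from $0$ to $\theta$. The function $\chi_{-\theta/2}$ is an odd diffeomorphism of $\mathbb R$ onto $(-\theta/2,\theta/2)$. As $g\to-\infty$, $\chi_g\to0$ in $C^1$ on compact sets.

Choose $\Lambda$ with $\Lambda\theta/2>\sup|F|$, and set $\rho=\Lambda\theta+2$. Hornik (1991, Theorem 3) shows that if $\chi$ is bounded, nonconstant and $C^1$, then linear combinations of the functions $u\mapsto\chi(B^\top u+\gamma)$ are dense in $C^1(\mathbb R^k)$, for $C^1$ convergence on compact sets.

Apply this to each $\chi_{-\theta/2}^{-1}(F_i/\Lambda)$, which vanishes at $0$, and subtract from each approximation its value at $0$. We obtain $B_j\in\mathbb R^k$ and $\gamma_j\in\mathbb R$ for $j\le q$, and vectors $\Gamma_i\in\mathbb R^q$ for $i\le k$. They define

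$$\mathcal N_i(u,\tilde u)=\Lambda\,\chi_{-\theta/2}\Big\{\sum_{j=1}^q\Gamma_{ij}\,\chi_{\gamma_j}(B_j^\top u+\tilde u_j)\Big\},\qquad \tilde u\in\mathbb R^q,$$

with $\mathcal N(\cdot,0)$ close to $F$ in $C^1$ on $\{|u|\le\rho\}$. Choose $\kappa_1$ so large that $(u,r_1)\mapsto\mathcal N(u,r_1/\kappa_1)$ is $C^1$-close to $(u,r_1)\mapsto F(u)$ for $|u|,|r_1|\le\rho$.

**Step 2: the law.** Let $S$ take the value $0$ and the $2(k+q)$ values described below, with probabilities $p_s>0$. Here $e_i$ and $e_j$ are unit vectors, and $g_0$ will be very negative.

| Group | Index | Incomplete variable | $\phi_s\in\mathbb R^k\times\mathbb R^q$ | $g_s$ |
|---|---|---|---|---|
| I | $i\le k$ | $L$ | $(e_i/\Lambda,\ \Gamma_i)$ | $-\theta/2$ |
| II | $j\le q$ | $L$ | $(0,\ e_j)$ | $g_0$ |
| III | $j\le q$ | $A$ | $(B_j,\ e_j)$ | $\gamma_j$ |
| IV | $i\le k$ | $A$ | $(e_i,\ 0)$ | $g_0$ |

The $\phi_s$ in groups I–II form a basis of $\mathbb R^{k+q}$, as do those in groups III–IV.

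Let $P(a,l\mid S=0)\propto e^{\theta al}$. For $s\ne0$, write $x$ for the value of the incomplete variable and $x'$ for that of the other, and let

$$P(a,l\mid s)\propto\exp(\theta al+g_sx+Hx').$$

Let $Y\sim\mathrm{Bernoulli}(\varepsilon)$ be independent of $(A,L,S)$. Put $W=Y\phi_S$, with $\phi_0=0$. Records with $Y=0$ or $S=0$ are complete. Any other record is complete with probability $\varepsilon$, and otherwise lacks the variable named in the table.

Each regression uses the other incomplete variable, indicators of the levels of $S$, and $Y$ and $W$. Both are correct, with zero coefficients on $Y$ and $W$. Property 1 holds when $\varepsilon\le\zeta$.

**Step 3: the limit $\varepsilon\to0$.** Write the error in the exposure model as $(c,d)$. Here $c=(u,\tilde u)$ is the coefficient of $W$, and $d=(d_Y,d_0)$ holds the coefficient of $Y$ and the remaining errors.

As $\varepsilon\to0$, the score equations for $L$ and the indicators of $S$ tend to those of the fully observed non-cases. Their unique solution is $d_0=0$. Divide the equations for $(Y,W)$ by $\varepsilon$. At $d_0=0$ they tend to

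$$\sum_s p_s\binom{1}{\phi_s}\Big\{P(A=1\mid s)-\sum_l\xi(l\mid s)\,\sigma(t_{s,l}+d_Y+\phi_s^\top c)\Big\}=0.\tag{B.1}$$

The sum runs over $s=0$ and groups I–II. The true logit is $t_{s,l}$, and $\xi(l\mid s)$ is the frequency of $L=l$ among completed cases in stratum $s$.

The vectors $(1,\phi_s)$ in (B.1) form a basis, so every brace vanishes. Stratum $0$ gives $d_Y=0$. Each other stratum determines $\phi_s^\top c$ uniquely. Since $t_{s,1}-t_{s,0}=\theta$, it also gives

$$|\phi_s^\top c|<\theta.\tag{B.2}$$

The rescaled equations are smooth in $(\varepsilon,\xi,c,d)$. At $\varepsilon=0$ their Jacobian in $(c,d)$ is block triangular and nonsingular for every $\xi$. By the implicit function theorem and compactness of $\Xi$, the fit extends smoothly to $\varepsilon=0$. The same holds for the confounder model, with groups III–IV.

Thus $\Phi$ converges to a map $\Phi_0$, uniformly in $b$ and in $C^1$ on compact sets. The map $\Phi_0$ does not depend on the $p_s$, and its $d$-component is zero.

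**Step 4: one stratum.** Suppose the incomplete variable in stratum $s$ is imputed with logit error $v$. Its completed marginal distribution is given by

$$\pi_v(1)=\sum_{x'}P(x'\mid s)\,\sigma(g_s+\theta x'+v).$$

Let $o$ be the resulting logit error in the other model. With $\tau=e^{-H}$, the vanishing of the brace in (B.1) is equivalent to

$$\sum_x\frac{\pi_v(x)}{\tau+e^{\theta x+o}}=\sum_x\frac{\pi_0(x)}{\tau+e^{\theta x}}.$$

Both sides are smooth at $\tau=0$. There the derivative in $o$ is nonzero, and $\pi_v(1)=\sigma(g_s+\theta+v)$, so that $\sum_x\pi_v(x)e^{-\theta x}=e^{-\chi(g_s+v)}$. Hence, as $H\to\infty$,

$$o\to-\chi_{g_s}(v)\quad\text{in $C^1$ on compact sets of }v.\tag{B.3}$$

**Step 5: one sweep.** Start from $(u,\tilde u)$ with $d=0$. Let $(v,\tilde v)$ be the resulting coefficient of $W$ in the confounder model. Let $H\to\infty$ and then $g_0\to-\infty$. By (B.3), the limits are as follows.

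- Group IV gives $v=0$.
- Group III then gives $\tilde v_j=-\chi_{\gamma_j}(B_j^\top u+\tilde u_j)$.
- Group II gives $\tilde u^{\rm new}=0$.
- Group I then gives $u_i^{\rm new}=-\Lambda\chi_{-\theta/2}(\Gamma_i^\top\tilde v)=\mathcal N_i(u,\tilde u)$.

The convergence is in $C^1$ on compact sets. Fix $g_0$, and then $H$, so that $\Phi_0$ restricted to $d=0$ is $C^1$-close to $(F(u),0)$ on the box, in the coordinates $(u,\kappa_1\tilde u)$.

For an arbitrary starting $b$, (B.2) confines $(v,\tilde v)$ to a compact set that depends only on $\theta$ and the $\phi_s$. The same choice of $g_0$ and $H$ can therefore ensure $|\kappa_1\tilde u^{\rm new}|\le1/2$. By (B.2) for group I, it can also ensure $|u^{\rm new}|\le\Lambda\theta+1/2$.

Put $r=(\kappa_1\tilde u,\kappa_2d)$. For large $\kappa_2$, the dependence of $\Phi_0$ on $\kappa_2d$ is negligible in $C^1$ on the box. Taking $\varepsilon$ small then gives property 2.

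**Step 6: the estimated effect.** Let $Q$ be the law of the completed population. As $\varepsilon\to0$, uniformly over imputations,

$$\frac{\psi_a(Q)}{\varepsilon}=\sum_sp_sT_a(s)+o(1),\qquad T_a(s)=\sum_lP(l\mid s)\frac{Q(a,l\mid s,Y=1)}{P(a,l\mid s)}.$$

Let $s^*$ be the first stratum of group IV. When $d=0$, the exposure there is imputed with logit error $u_1$. In the limit, each term of $T_1(s^*)$ is then $e^{u_1}$ times the corresponding term of $T_0(s^*)$, and both sums are at least $e^{-\rho}$. A nonzero $d$ changes them by factors $e^{O(|d|)}$, and $|d|\le\rho/\kappa_2$ on the box.

The other $T_a(s)$ are at most $1/\min P(a,l\mid s)$, a bound fixed in Step 5. Choose $p_{s^*}$ close to one, then $\kappa_2$ large, and finally $\varepsilon$ small. This gives property 3. ∎

## Appendix C. Proofs of Theorems 2 and 3 and Corollary 1

*Proof of Theorem 2.* Take $k=2$ and $F(u)=(F_1(u_2),\,3\tanh u_2)$. Here $F_1$ is smooth, $F_1(0)=0$, and $F_1(x)=\lambda$ for $|x|\ge1$. Choose $\ell\ge3$ with $|F(u)|\le\ell|u_2|$. Apply Theorem 1 with tolerance $\delta=\min\{\zeta/4,1/(16\ell)\}$. Since $\Phi(0)=0$, on the box we have

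$$|\Phi(b)-(F(u),0)|\le\delta\min(|b|,1).$$

Work on $E_n$. Let $b_t$ be the error in the exposure coefficients drawn in sweep $t$, and put $N_{t+1}=|b_{t+1}-\Phi(b_t)|$. By Lemma A.1, given the past up to the draw of $b_t$, $N_{t+1}$ has mean at most $C/\sqrt n$ and exceeds $\delta$ with probability at most $Ce^{-cn}$.

We will use only the last $O(n\log n)$ sweeps. At a total cost of $o(1)$ in probability, we may therefore discard paths on which some $N_t$ in this range exceeds $\delta$. On the remaining paths $b_t$ stays in the box.

Let $x_t$ be the absolute value of the $u_2$-coordinate of $b_t$. Since $3\tanh x\ge2\min(x,1)$ for $x\ge0$,

$$x_{t+1}\ge2\min(x_t,1)-\delta\min(|b_t|,1)-N_{t+1},\qquad |b_{t+1}|\le\ell x_t+\delta|b_t|+N_{t+1}.$$

Once $x_t\ge1$, it stays so, and at all later times $|u_1-\lambda|\le2\delta$. We must show that this set is reached. Put $V_t=x_t-|b_t|/(8\ell)$. The two inequalities give

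$$|b_{t+1}|\le\ell V_t+\tfrac14|b_t|+N_{t+1},\tag{C.1}$$

$$V_{t+1}\ge\tfrac32V_t-2N_{t+1}\qquad\text{if }x_t<1.\tag{C.2}$$

Consider a window of $2T$ sweeps, with $T=\lceil2\log n\rceil$, and number its times from $0$. Let $\nu$ be the first time at which $V_t\ge a/\sqrt n$, for a constant $a$ chosen below.

*Reaching $V\ge a/\sqrt n$.* Let $\hat b_T$ be the error of the estimate in sweep $T$, before the normal draw. It also satisfies (C.1), with its own error $\hat N_T$ of mean at most $C/\sqrt n$. If $\nu\ge T$, iterating (C.1) gives

$$|\hat b_T|\le4^{-T}\rho+\frac{4\ell a}{3\sqrt n}+\sum_{t<T}4^{t-T}N_t+\hat N_T.$$

By Markov's inequality there is a constant $a_1$ such that, with probability at least $1/2-o(1)$, either $\nu<T$ or $|\hat b_T|\le a_1/\sqrt n$.

In the second case, consider the point with $u_2=(2a+4)/\sqrt n$ and all other coordinates zero. The normal draw has covariance of exact order $1/n$. It therefore lands within $1/\sqrt n$ of this point with probability at least some $p>0$ that does not depend on $n$. When it does, $V_T\ge a/\sqrt n$. So $P(\nu\le T)\ge p/2-o(1)$.

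*Growth.* As long as $x$ remains below one, (C.2) gives

$$V_{\nu+j}\ge(3/2)^j\Big\{\frac a{\sqrt n}-2\sum_{i\ge1}(2/3)^iN_{\nu+i}\Big\}.$$

The sum has conditional mean at most $C/\sqrt n$. Choose $a$ so large that the brace exceeds $a/(2\sqrt n)$ with conditional probability at least $1/2$. Since $V\le x$ and $(3/2)^T/\sqrt n\to\infty$, $x$ then reaches one within $T$ further sweeps.

*Conclusion.* Whatever its starting state, each window reaches $\{x\ge1\}$ with probability at least $p/5$ for large $n$. Because $t_n/\log n\to\infty$, we can fit $k_n\to\infty$ such windows, with $k_n\le n$, immediately before sweep $t_n$. Hence $|u_1-\lambda|\le2\delta$ at sweep $t_n$ with probability tending to one.

The empirical completed table differs from its population version by $o_p(1)$, and its cells are bounded away from zero. Property 3 now gives $|\hat\Psi_{t_n}-\lambda|\le3\delta+o_p(1)$, and $3\delta<\zeta$. ∎

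*Proof of Corollary 1.* Take $k=1$.

(a) Let $F$ equal $\lambda_{i+1}$ near $\lambda_i$, with indices taken cyclically. For small $\zeta$, $\Phi$ maps a small box around $(\lambda_i,0)$ into the one around $(\lambda_{i+1},0)$, with Lipschitz constant at most $\zeta$. Apply the contraction principle to $\Phi^P$, and then property 3.

(b) Let $F(\pm1)=-3$, $F(\pm2)=3$ and $\zeta<1/2$. Consider a curve in the box whose $u$-coordinate runs from one end to the other of $[1,2]$ or of $[-2,-1]$. Its image is a curve in the box that contains a subcurve crossing each of these intervals in the same way. By induction, every finite itinerary through the two intervals is realised. By compactness, so is every infinite one. Property 3 finishes the proof. ∎

*Proof of Theorem 3.* Sufficiency is Proposition 1. Otherwise, choose non-nested $m,m'\in\mathcal M$. Let $L$ be a variable in $m\setminus m'$ and $A$ a variable in $m'\setminus m$. In the construction of Appendix B, use pattern $m$ whenever $L$ is missing and pattern $m'$ whenever $A$ is missing.

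Let the other $X_j$ be independent fair coins. Impute them by intercept-only models and omit them from the models for $A$ and $L$. Assumptions 1–3 hold, and the evolution of the imputations of $A$ and $L$ is unchanged. ∎

## Appendix D. Proof of Theorem 4

**Part (a).** Let $J$ be the set of $j$ with $w_j=P(M=\{j\})>0$, and put $w_0=P(M=\emptyset)>0$. The patterns of size two or more are nested, and each contains $J$.

Order the state with the singleton patterns first and the larger patterns by inclusion. Variables in $J$ are observed only in complete and singleton patterns. Variables in a larger pattern are observed only in earlier patterns. The derivative of $\mathcal T$ is therefore block triangular. The diagonal block of a larger pattern is a strictly positive Gibbs kernel acting on vectors of total mass zero, so it has spectral radius below one.

For the singleton block, represent a perturbation of model $j$ by its score $h_j\in L^2(P)$. Let $\Pi_j$ be the orthogonal projection onto the space of such scores, and put $w=w_0+\sum_{j\in J}w_j$. Linearising the score equation gives the update

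$$(w-w_j)\,h_j=\Pi_j\sum_{i\in J\setminus\{j\}}w_ih_i.$$

This is exact minimisation over $h_j$ of the quadratic form

$$w\sum_{j\in J}w_j\|h_j\|^2-\Big\|\sum_{j\in J}w_jh_j\Big\|^2\ \ge\ w_0\sum_{j\in J}w_j\|h_j\|^2,$$

where the inequality is Cauchy–Schwarz. The form is positive definite, so a full sweep strictly decreases it at every nonzero point. In finite dimensions the sweep is therefore a strict contraction in the associated norm.

**Part (b).** We use an identity for two binary variables. Put $\Delta^A=E(A\mid L=1)-E(A\mid L=0)$, and define $\Delta^L$ symmetrically. Then

$$E\{\operatorname{Var}(L\mid A)\}\,\Delta^A=E\{\operatorname{Var}(A\mid L)\}\,\Delta^L,\tag{D.1}$$

because both sides equal $-E[\{A-E(A\mid L)\}\{L-E(L\mid A)\}]$. In particular, differentiating a brace in (B.1) shows that a small logit error $v$ in imputing $L$ produces the error $-\Delta^Lv$ in the exposure model, to first order.

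*The law.* Choose non-nested $m,m'\in\mathcal M$ with $|m|\ge2$. Choose variables $L\in m\setminus m'$, $A\in m'\setminus m$, and a further variable $L'\in m$. Treat any other $X_j$ as in the proof of Theorem 3. Give each of $m$ and $m'$ probability $\eta/2$, where we may assume $\eta<1$. All other records are complete.

Let $S\in\{1,2,3,4\}$ have probabilities $p_s$ proportional to $(1,1,e^{-\Theta/4},e^{-\Theta/4})$. For a fixed $\theta>0$, let

$$P(a,l,l'\mid s)\propto\exp\{\theta al+\alpha_sa+\gamma_sl+\Theta ll'\}\times\begin{cases}e^{-\Theta(l+l')/2},&s=1,2,\\ e^{-2\Theta l'},&s=3,4.\end{cases}$$

Let $Y\sim\mathrm{Bernoulli}(\varepsilon)$ be independent of these variables. Put $W=Yz_S$, where $z=(-D-1,-D,D,D+1)$, and write $\phi_s=(1,z_s)^\top$. The main-effects models, with $S$ as a factor, are correct and compatible.

*Reduction to the cases.* As in Step 3 of Appendix B, $\mathcal T$ extends smoothly to $\varepsilon=0$. There the non-cases evolve autonomously, so the derivative is block triangular. It suffices to find an eigenvalue above one in the block for the cases, since an eigenvalue outside the unit circle persists for small $\varepsilon>0$.

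In that block all coefficients are true except those of $(Y,W)$, which we call $c_A,c_L,c_{L'}\in\mathbb R^2$. The score for $c_{L'}$ does not involve $A$, and $L$ is observed whenever $L'$ is. Hence $c_{L'}=0$.

A cyclic shift of the sweep preserves the nonzero eigenvalues, so we start the sweep at $A$. In pattern $m'$ the old exposures are overwritten before they are used. If $L'$ is missing in that pattern, it is reset to its true conditional law in each sweep. These coordinates contribute only zero eigenvalues.

On the imputations of $(L,L')$ in pattern $m$, the derivative has the form $J_0+UV$. Here $J_0$ is the true Gibbs kernel acting on vectors of mass zero. The map $V$ sends a perturbation of the imputations to $c_L$, by way of $c_A$. The map $U$ gives the effect of $c_L$ on the new imputations. Then

$$\det(I-J_0-UV)=\det(I-J_0)\,\det\{I-V(I-J_0)^{-1}U\},\qquad \det(I-J_0)>0.$$

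*The feedback matrix.* The vector $(I-J_0)^{-1}Uc$ is the derivative of the stationary law of the Gibbs sampler when the logit of $L$ is shifted by $\phi_s^\top c$. That stationary law is the true law tilted by $\exp(l\,\phi_s^\top c)$. So $P(L=1\mid a,s)$ changes by $\operatorname{Var}(L\mid a,s)\,\phi_s^\top c$ to first order.

Put $v_s^A=E\{\operatorname{Var}(A\mid L,S)\mid S=s\}$ and $v_s^L=E\{\operatorname{Var}(L\mid A,L',S)\mid S=s\}$. Let $\Delta_s^A$ and $\Delta_s^L$ refer to the table of $(A,L)$ in stratum $s$. Linearise the two score equations and apply (D.1), conditionally on $L'$ in the equation for $c_L$. With $\omega=\eta/(2-\eta)$, this gives $V(I-J_0)^{-1}U=\omega^2T_LT_A$, where

$$T_A=\Big(\sum_sp_sv^A_s\phi_s\phi_s^\top\Big)^{-1}\sum_sp_sv^A_s\Delta^L_s\phi_s\phi_s^\top,\qquad T_L=\Big(\sum_sp_sv^L_s\phi_s\phi_s^\top\Big)^{-1}\sum_sp_sv^L_s\Delta^A_s\phi_s\phi_s^\top.$$

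Let $\Theta\to\infty$. The tables of $(A,L)$ converge to positive limits, and so do all the $v_s^A$, as well as $v_3^L$ and $v_4^L$. However, $v_1^L$ and $v_2^L$ are $O(e^{-\Theta/2})$. The weights in $T_A$ therefore concentrate on $s=1,2$, and those in $T_L$ concentrate on $s=3,4$.

Choose $\gamma_1=\alpha_4$ and $\gamma_2=\alpha_3$ so that $\Delta_1^L=\Delta_4^A=\delta'$ and $\Delta_2^L=\Delta_3^A=\delta$, with $\delta\ne\delta'$. Identify vectors in $\mathbb R^2$ with affine functions $c(z)$. In the limit,

$$(T_Ac)(z)=\delta'c(z)+(\delta-\delta')\,c(-D)\,(z+D+1),$$

$$(T_Lc)(z)=\delta'c(z)+(\delta-\delta')\,c(D)\,(D+1-z).$$

Thus $T_LT_A$ has determinant $(\delta\delta')^2$ and trace $2\delta\delta'+(\delta-\delta')^2(2D+1)^2$. For large $D$, and then large $\Theta$,

$$\det(I-\omega^2T_LT_A)=1-\omega^2\operatorname{tr}(T_LT_A)+\omega^4\det(T_LT_A)<0.$$

The characteristic polynomial of $J_0+UV$ is therefore negative at $1$. It tends to $+\infty$ along the positive axis, so it has a real root above one. ∎

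## References

Baird, L. (1995). Residual algorithms: reinforcement learning with function approximation. *Proceedings of the 12th International Conference on Machine Learning*, 30–37.

Bartlett, J. W., Seaman, S. R., White, I. R. and Carpenter, J. R. (2015). Multiple imputation of covariates by fully conditional specification: accommodating the substantive model. *Statistical Methods in Medical Research* 24, 462–487.

Hornik, K. (1991). Approximation capabilities of multilayer feedforward networks. *Neural Networks* 4, 251–257.

Hughes, R. A., White, I. R., Seaman, S. R., Carpenter, J. R., Tilling, K. and Sterne, J. A. C. (2014). Joint modelling rationale for chained equations. *BMC Medical Research Methodology* 14, 28.

Li, F., Yu, Y. and Rubin, D. B. (2012). Imputing missing data by fully conditional models: some cautionary examples and guidelines. Discussion paper, Duke University.

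Liu, J., Gelman, A., Hill, J., Su, Y.-S. and Kropko, J. (2014). On the stationary distribution of iterative imputations. *Biometrika* 101, 155–173.

Murray, J. S. (2018). Multiple imputation: a review of practical and theoretical findings. *Statistical Science* 33, 142–159.

Näf, J., Scornet, E. and Josse, J. (2024). What is a good imputation under MAR missingness? arXiv:2403.19196.

Pemantle, R. (1990). Nonconvergence to unstable points in urn models and stochastic approximations. *Annals of Probability* 18, 698–712.

Raghunathan, T. E., Lepkowski, J. M., Van Hoewyk, J. and Solenberger, P. (2001). A multivariate technique for multiply imputing missing values using a sequence of regression models. *Survey Methodology* 27, 85–95.

Rubin, D. B. (1987). *Multiple Imputation for Nonresponse in Surveys*. Wiley.

Seaman, S. R. and Hughes, R. A. (2018). Relative efficiency of joint-model and full-conditional-specification multiple imputation when conditional models are compatible: the general location model. *Statistical Methods in Medical Research* 27, 1603–1614.

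Tsitsiklis, J. N. and Van Roy, B. (1997). An analysis of temporal-difference learning with function approximation. *IEEE Transactions on Automatic Control* 42, 674–690.

van Buuren, S., Brand, J. P. L., Groothuis-Oudshoorn, C. G. M. and Rubin, D. B. (2006). Fully conditional specification in multivariate imputation. *Journal of Statistical Computation and Simulation* 76, 1049–1064.

Wen, L. and McGee, G. (2025). Estimating average causal effects with incomplete exposure and confounders. arXiv preprint.

Yu, J., Ying, Q., Wang, L., Jiang, Z. and Liu, S. (2025). Missing data imputation by reducing mutual information with rectified flows. arXiv:2505.11749.

Zhu, J. and Raghunathan, T. E. (2015). Convergence properties of a sequential regression multiple imputation algorithm. *Journal of the American Statistical Association* 110, 1112–1124.

Zou, Y., Hu, H., Kremling, G. and Näf, J. (2026). Asymptotics of nonparametric estimation under general non-monotone MAR missingness: a nonparametric maximum likelihood approach. arXiv:2608.10113.
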